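# Sharp Wasserstein rates for the Hele-Shaw limit of the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** As $m\to\infty$, the porous medium equation with drift and interaction converges to a flow with the constraint $\rho\le1$. The best known rate in $W_2$ is $m^{-1/2}$, and David, Mészáros and Santambrogio asked whether it is sharp. We show that it is not sharp for any pair of potentials in their class. For strictly congesting potentials the sharp rate is $1/m$, and it holds uniformly in time under their convexity hypothesis. For weakly congesting potentials the sharp rate is $(\log m)/m$. The proof starts from Chu's refined Aronson–Bénilan estimate.

## 1. Introduction

Let $V,W\in C^{1,1}(\mathbb R^d)$ be nonnegative with bounded Hessians, and let $W$ be even. The equation
$$\partial_t\rho_m=\Delta\rho_m^m+\operatorname{div}\big(\rho_m(\nabla V+\nabla W*\rho_m)\big)$$
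is the $W_2$-gradient flow of
$$\mathcal E_m(\rho)=\frac1{m-1}\int\rho^m+\mathcal U(\rho),\qquad \mathcal U(\rho)=\int V\rho+\frac12\int (W*\rho)\rho .$$
Let $\mathcal K$ be the set of probability densities $\rho\le1$ with finite second moment. Let $\rho_\infty$ be the gradient flow of the functional $\mathcal E_\infty$ equal to $\mathcal U$ on $\mathcal K$ and to $+\infty$ elsewhere. This is the crowd motion model of [MRS], a weak form of Hele-Shaw flow with drift. All flows start from the same $\rho_0\in\mathcal K$. It is known that $\rho_m\to\rho_\infty$ in $W_2$, locally uniformly in time [AGS, §11.2], [AKY], [DMS].

### Previous results

- Alexander, Kim and Yao [AKY] proved the rate $m^{-1/24}$ in $W_2$ for $W=0$.
- David, Dębiec and Perthame [DDP] proved the rate $m^{-1/2}$ in $\dot H^{-1}$, locally in time.
- David, Mészáros and Santambrogio [DMS] proved the rate $m^{-1/2}$ in $W_2$ in the setting above, and globally in time under hypothesis (G) below. They left open whether this rate is sharp, and whether a global-in-time rate holds in $\dot H^{-1}$.
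- Carrillo, Gwiazda and Skrzeczkowski [CGS] recovered $m^{-1/2}$ for $V=W=0$ by another method.
- Pinheiro and Santambrogio [PS] proved the sharp rate $1/m$ for stationary states. They state that the problem remains open for non-stationary solutions, both locally and globally in time.

### New results

For $\kappa\ge0$ set
$$\delta(m,\kappa)=\frac1m\log\Big(2+\frac{m}{1+m\kappa}\Big).$$
Thus $\delta(m,\kappa)\le \log(2+1/\kappa)/m$ when $\kappa>0$, and $\delta(m,0)=\log(m+2)/m$.

**Theorem 1.** Let $\rho_0\in\mathcal K$, $T>0$ and $m\ge8$.

(a) If $\operatorname{ess\,inf}\Delta V+\operatorname{ess\,inf}\Delta W\ge\kappa\ge0$, then
$$\sup_{t\le T}W_2(\rho_m(t),\rho_\infty(t))\le C\,\delta(m,\kappa).$$

(b) With no sign condition,
$$\sup_{t\le T}W_2(\rho_m(t),\rho_\infty(t))\le C\Big(\frac{\log m}{m}\Big)^{2/3}.$$

The constant depends only on $d$, $T$ and upper bounds for $\|\nabla^2V\|_\infty$, $\|\nabla^2W\|_\infty$, $|\nabla V(0)|$ and $\int|x|^2\rho_0$.

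The hypothesis of the global result in [DMS] is the following.

**(G)** $\nabla^2V\ge\alpha_V I$ and $\nabla^2W\ge\alpha_W I$, where either $\alpha_V>0$ and $\alpha_V+\alpha_W>0$, or $V=0$ and $\alpha_W>0$.

**Theorem 2.** Assume (G) and let $\rho_0\in\mathcal K$. There is $C$ such that, for all $m\ge8$,
$$\sup_{t\ge0}\Big(W_2(\rho_m(t),\rho_\infty(t))+\|\rho_m(t)-\rho_\infty(t)\|_{\dot H^{-1}}\Big)\le \frac Cm .$$

**Theorem 3.** Let $W=0$, $V=\lambda|x|^2/2$ and $\rho_0=\mathbf 1_B$, where $B$ is the centred ball of volume one. For each $T>0$ there are $c,\lambda_0,m_0>0$, depending only on $d$ and $T$, such that
$$\sup_{t\le T}W_2(\rho_m(t),\rho_\infty(t))\ge c\,\delta(m,d\lambda)\qquad\text{for }0\le\lambda\le\lambda_0,\ m\ge m_0 .$$

So the $W_2$ rates in Theorems 1(a) and 2 are optimal, including the transition from $1/m$ to $(\log m)/m$. Theorem 1(b) shows that $m^{-1/2}$ is never sharp. We do not determine the optimal exponent when the sign condition in (a) fails.

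### The idea

Chu [Chu, §7] showed that for a drift with $\operatorname{div}b>0$ the Aronson–Bénilan estimate for the pressure improves to $\Delta p+\operatorname{div}b\ge-O(1/m)$. Hence the limit density is nondecreasing along streamlines. His barrier refines one of Kim and Zhang [KZ]; see [KPW] for monotonicity obtained by viscosity methods. Chu used this property to identify the limit density.

We use it to integrate the pressure along streamlines, as in the Baiocchi transform for classical Hele-Shaw flow [EJ]. The difference of the integrated pressures solves an elliptic equation with a memory term. Its energy estimate gives an error proportional to the constraint defect, rather than to its square root.

The defect $1-\rho_m\approx\frac1m\log(1/\rho_m^m)$ is not uniformly $O(1/m)$. Lemma 8 uses congestion a second time to remove this logarithm. Theorem 1(b) has a separate proof, in Section 4.

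## 2. Preliminaries

In Sections 2–4 we study the equation with a given drift,
$$\partial_t\rho=\Delta\rho^m+\operatorname{div}(b\rho)\quad\text{in }\mathbb R^d\times[0,T],\qquad m\ge8. \tag{2.1}$$
Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume that $b$ is smooth, that $\rho_0\in C_c^\infty$ is a probability density, and that for some $L\ge1$
$$|\nabla b|\le L,\qquad |b|+|\partial_tb|\le L\langle x\rangle,\qquad \int|x|^2\rho_0\le L,\qquad \max\rho_0<1. \tag{2.2}$$
In these sections, the constants $c,C>0$ depend only on $d,L,T$. Set
$$P=\rho^m,\qquad p=\tfrac m{m-1}\rho^{m-1},\qquad F=\operatorname{div}b,\qquad D=\partial_t-b\cdot\nabla .$$
Then
$$D\rho=\Delta P+F\rho,\qquad Dp=|\nabla p|^2+(m-1)p(\Delta p+F). \tag{2.3}$$
We often use the identity $\frac d{dt}\int f=\int Df-\int Ff$.

### Standard facts

Equation (2.1) has a unique bounded weak solution with $\nabla P\in L^2$. It is continuous, conserves mass, and is smooth where it is positive; see [Vaz], [DiB], [Chu, §9]. Comparison with the pressure $L(R_0^2e^{Ct}-|x|^2)_+$ shows that it is supported in a ball $B_R$ independent of $m$.

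The solution can be approximated as follows. Take a large torus, and replace $b,F$ by any smooth periodic functions that agree with them on $B_{R+1}$. The solutions of $D\rho=\Delta\rho^m+F\rho$ with data $\rho_0+\eta$ are smooth and positive. As $\eta\downarrow0$ with $m$ fixed, they converge uniformly to $\rho$, and $\nabla P$ converges weakly in $L^2$. We call these solutions the *approximants*.

Passing to the limit in the chain rule gives, for smooth convex $G$,
$$DG(\rho)\le\operatorname{div}(G'(\rho)\nabla P)+F\rho\,G'(\rho) \tag{2.4}$$
in distributions.

Suppose that $\rho^1,\rho^2$ are finite-energy solutions with the same exponent and with Lipschitz drifts $b^1,b^2$. The formula for the derivative of $W_2$ [AGS, Theorem 8.4.7] and displacement convexity give
$$\tfrac d{dt}W_2(\rho^1,\rho^2)\le \|\nabla b^1\|_\infty W_2(\rho^1,\rho^2)+\|b^1-b^2\|_{L^2(\rho^2)}. \tag{2.5}$$
This also applies to the gradient flows of Section 1 with $m<\infty$; see also [CGS].

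### Streamlines

Let $\partial_tX_t=-b(X_t,t)$ with $X_0=\mathrm{id}$, and write $\hat f(x,t)=f(X_t(x),t)$. Then $\partial_t\hat f=\widehat{Df}$. Put
$$J=\det\nabla X_t,\qquad A=J(\nabla X_t)^{-1}(\nabla X_t)^{-\top}.$$
By (2.2), $X_t$ is $C$-bi-Lipschitz, $\langle X_t(x)\rangle$ is comparable to $\langle x\rangle$, and
$$c\le J\le C,\qquad cI\le A\le CI,\qquad|\partial_tA|\le C.$$
Equation (2.1) becomes
$$\partial_t(J\hat\rho)=\operatorname{div}(A\nabla\hat P). \tag{2.6}$$

### An averaging operator

Fix $r$ with $|B_r|=8$, and let $\mathsf Mf(x)$ be the mean of $f$ on $B_r(x)$. If $|E|\le4$, then $\int_E|\mathsf Mf|\le\frac12\|f\|_1$. Hence
$$\|f\|_1\le2\int_E|f-\mathsf Mf|+2\int_{E^c}|f|\le C\|\nabla f\|_2+2\int_{E^c}|f|. \tag{2.7}$$
The same holds on large tori.

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $K=\Gamma-\mathsf M\Gamma$. Then $K\ge0$ is supported in $\overline B_r$, and $\Delta(K*f)=\mathsf Mf-f$. The functions $K$, $\nabla K$ and $|x|\nabla^2K$ are integrable. Convolving (2.1) with $K$ gives
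$$D(K*\rho)=\mathsf MP-P+\mathsf R\rho, \tag{2.8}$$
where
$$\mathsf Rf(x)=\int\nabla K(x-y)\cdot\big(b(y)-b(x)\big)f(y)\,dy .$$

**Lemma 4.** We have $P\le C_0$, where $C_0$ depends only on $d$ and a bound for $|\nabla b|$. Moreover $\int\langle x\rangle^2\rho\le C$, and for every interval $I\subset[0,T]$,
$$\int_I\int\langle x\rangle^2|\nabla P^{3/4}|^2\le C\big(|I|+1/m\big). \tag{2.9}$$

*Proof.* For the first claim we use no bound on $b$ other than $|\nabla b|\le L$. Let $\phi=K*\rho$, $H=\max(1,\sup\rho)$ and $a=4dL$. Then $|F|\le a/4$ and $|\phi|+|\nabla\phi|+|\mathsf R\rho|\le CH$.

Consider a maximum point of $p-a\phi$ on $\mathbb R^d\times[0,T]$. If $\rho\le1$ there, then $p\le2$ there. Otherwise $t>0$, and at this point
$$\nabla p=a\nabla\phi,\qquad \Delta p+F\le a(\tfrac18-\rho)+\tfrac a4\le-\tfrac a4\rho .$$
By (2.3) and (2.8),
$$0\le D(p-a\phi)\le CH^2-\tfrac{ma}4P+aP .$$
Since $m\ge8$, we get $p\le2P\le CH^2$ at the maximum point.

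In both cases $\sup p\le CH^2$. Thus $H^{m-1}\le CH^2$, so $H\le C$ and $P\le C_0$.

The moment bound follows from
$$\frac d{dt}\int\langle x\rangle^2\rho=2d\int P-2\int\rho\,x\cdot b\le C\int\langle x\rangle^2\rho.$$

Finally, take $G(\rho)=\rho^{1+m/2}/(1+m/2)\le C\rho/m$ and keep the dissipation term in the chain rule. By weak lower semicontinuity,
$$DG(\rho)+\tfrac89|\nabla P^{3/4}|^2\le\tfrac23\Delta P^{3/2}+F\rho P^{1/2}.$$
Testing with $\langle x\rangle^2$ on $I$ gives (2.9). ∎

We will use the consequences
$$\rho\le1+C/m,\qquad P^{1/4}\le C\rho,\qquad \nabla P=\tfrac43P^{1/4}\nabla P^{3/4}. \tag{2.10}$$
In particular, $\nabla P$ is bounded in $L^1\cap L^2(\mathbb R^d\times(0,T))$.

The next lemma is a variant of the usual comparison of $W_2$ with a weighted $\dot H^{-1}$ norm [Pey]. It allows the densities to be small on an exceptional set.

**Lemma 5.** Let $\mu_0,\mu_1$ be probability densities with second moments at most $C$. Suppose that $\mu_0-\mu_1=\operatorname{div}j$ and that $\mu_0+\mu_1\ge c$ outside a set $\Omega$. Then
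$$W_2^2(\mu_0,\mu_1)\le C\int|j|^2+C\int_\Omega\langle x\rangle|j| .$$

*Proof.* Assume the right side is finite. Put
$$\nu=\mathbf 1_\Omega|j|/\langle x\rangle,\qquad \eta=\int\nu,\qquad \tilde\mu_\theta=\frac{(1-\theta)\mu_0+\theta\mu_1+\nu}{1+\eta}.$$
For $i=0,1$, the coupling $(1+\eta)^{-1}\big((\mathrm{id},\mathrm{id})_\#\mu_i+\mu_i\otimes\nu\big)$ shows that
$$W_2^2(\mu_i,\tilde\mu_i)\le C\int\langle x\rangle^2\nu=C\int_\Omega\langle x\rangle|j|.$$
The curve $\tilde\mu_\theta$ solves the continuity equation with flux $j/(1+\eta)$. By [AGS, Theorem 8.3.1],
$$W_2(\tilde\mu_0,\tilde\mu_1)\le\int_0^1\frac{d\theta}{\sqrt{\min(\theta,1-\theta)}}\,\Big(\int\frac{|j|^2}{\mu_0+\mu_1+\nu}\Big)^{1/2}.$$
The last integrand is at most $|j|^2/c$ outside $\Omega$ and at most $\langle x\rangle|j|$ on $\Omega$. ∎

## 3. Congesting drifts

In Sections 3 and 4, $\rho_n$ denotes the solution of (2.1) with exponent $n$, and $P_n=\rho_n^n$.

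**Proposition 6.** Assume (2.2) and $F\ge\kappa>0$. Then
$$\limsup_{n\to\infty}\ \sup_{t\le T}W_2(\rho_m(t),\rho_n(t))\le C\delta(m,\kappa),$$
with $C$ independent of $\kappa$.

### 3.1. Monotonicity along streamlines

**Lemma 7.** Every sequence $n\to\infty$ has a subsequence along which $\rho_n\to\sigma$ in $W_2$, uniformly on $[0,T]$, and $P_n\rightharpoonup Q$ in $L^2(0,T;H^1)$. The limits are bounded and compactly supported, and
$$\partial_t\sigma=\Delta Q+\operatorname{div}(b\sigma),\qquad\sigma(0)=\rho_0,\qquad 0\le\sigma\le1,\qquad Q\ge0 .$$
For every $t\in[0,T]$,
$$\hat Q(x,\tau)\big(1-\hat\sigma(x,t)\big)=0\quad\text{for a.e. }(x,\tau)\in\mathbb R^d\times(0,t). \tag{3.1}$$

*Proof.* The $\rho_n$ are uniformly bounded and supported in $B_R$. By Lemma 4, $P_n$ is bounded in $L^\infty\cap L^2H^1$, so $\partial_t\rho_n$ is bounded in $L^2H^{-1}$. Along a subsequence, $P_n\rightharpoonup Q$ and $\rho_n\to\sigma$ in $C([0,T];H^{-1})$. The latter convergence implies uniform convergence in $W_2$.

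The equation and the bounds pass to the limit. Since $|P_n(1-\rho_n)|\le C/n$, the $H^1$–$H^{-1}$ pairing gives $\iint Q(1-\sigma)=0$. To prove (3.1), it therefore suffices to show that $\hat\sigma$ is nondecreasing in time.

We follow Chu's barrier argument. Work with approximants of exponent $n$, choosing the periodic extension of $F$ so that $F\ge\kappa$. Put
$$k=n-1,\qquad w=\Delta p+F,\qquad \mathcal L=D-kp\Delta-2n\nabla p\cdot\nabla.$$
Differentiating (2.3) gives
$$\begin{aligned}\mathcal Lw&=kw(w-F)+2|\nabla^2p|^2+2\nabla b:\nabla^2p+(\Delta b-2\nabla F)\cdot\nabla p+DF\\&\ge kw(w-F)-|\nabla p|^2-C_b,\\ \mathcal Lp&=kpF-(2n-1)|\nabla p|^2 .\end{aligned}$$
Here $C_b$ depends on higher derivatives of the coefficients, but not on $n$ or $\eta$.

For small $\eta$, Lemma 4 gives $p\le C$. Choose $\beta$, independent of $n$ and $\eta$, such that $\kappa(\beta-p)>C_b+pF$ everywhere. Let $\Theta=kw-p+\beta$.

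Since $\max\rho_0<1$, we have $|\Delta p|\le\kappa$ at $t=0$ for large $n$ and small $\eta$. Thus $\Theta>0$ initially. At a first zero of $\Theta$ we would have $\mathcal L\Theta\le0$. But there $kw=p-\beta$, so
$$\mathcal L\Theta\ge k\big[\kappa(\beta-p)-C_b-pF\big]+n|\nabla p|^2>0 .$$
Hence $\Theta>0$ everywhere, and $w\ge-\beta/k$.

It follows that $D\rho=\nabla\rho\cdot\nabla p+\rho w\ge-\beta\rho/k$. Letting $\eta\to0$, we find that $e^{\beta t/k}\hat\rho_n$ is nondecreasing in $t$. Letting $n\to\infty$ finishes the proof. ∎

The constant $\beta$ has disappeared in the limit. This is why the final estimate needs only a Lipschitz bound on the drift.

### 3.2. The integrated pressure

Fix a pair $(\sigma,Q)$ from Lemma 7, and write $\rho=\rho_m$, $P=P_m$. Define $v$ by
$$\hat v(t)=\int_0^t(\hat P-\hat Q)\,d\tau .$$
Then $v$ is bounded and compactly supported, $v\in C([0,T];H^1)$, and $Dv=P-Q$. In particular, $v$ is in $H^1$ in space-time. By (3.1), at every time,
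$$v\ge0\quad\text{a.e. on }\{\sigma<1\}. \tag{3.2}$$

The pair $(\sigma,Q)$ also satisfies (2.6). Subtracting and integrating in time gives $J(\hat\rho-\hat\sigma)(t)=\operatorname{div}j(t)$, where
$$j(t)=\int_0^tA\nabla(\hat P-\hat Q)\,d\tau=A(t)\nabla\hat v(t)-\int_0^t\partial_\tau A\,\nabla\hat v\,d\tau. \tag{3.3}$$

Set
$$s=\frac m4-1\ge\frac m8,\qquad \ell=\frac1{1+m\kappa},\qquad\Lambda=2+m\ell,\qquad\delta=\delta(m,\kappa)=\frac{\log\Lambda}m,$$
and
$$Y(t)=\frac1m+\sup_{\tau\le t}\|\nabla v(\tau)\|_2,\qquad N(t)=\int v_+\,\rho^{-s}\,dx,$$
with the convention $0\cdot\infty=0$. The next lemma says that $v_+$ is small where the pressure $P$ is small.

**Lemma 8.** For every $t\in[0,T]$, $N(t)\le C\Lambda Y(t)$.

*Proof.* Apply (2.4) to $G(\rho)=(\rho+\varepsilon)^{-s}$ and test with $v_+$, which is allowed by density. Since $s+1=m/4$,
$$|G'(\rho)\nabla P|\le\tfrac{4s}3|\nabla P^{3/4}|,\qquad G(\rho)\,Dv_+\le G(\rho)P\le\rho P^{3/4}\le C\rho .$$
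Write $g(t)=\|\nabla P^{3/4}(t)\|_2$. Using $F\ge\kappa$ and $mY\ge1$, we obtain for $0\le t_1\le t_2\le T$
$$\Big[\int v_+G(\rho)\Big]_{t_1}^{t_2}+s\kappa\int_{t_1}^{t_2}\!\!\int \frac{v_+\,\rho}{(\rho+\varepsilon)^{s+1}}\le Cm\int_{t_1}^{t_2}Y(1+g)\,d\tau .$$

First take $t_1=0$, where $v=0$, and let $\varepsilon\downarrow0$. This shows that $N$ is bounded on $[0,T]$. In particular, $v_+=0$ a.e. on $\{\rho=0\}$. For general $t_1$, monotone convergence now gives
$$N(t_2)-N(t_1)+s\kappa\int_{t_1}^{t_2}N\,d\tau\le Cm\int_{t_1}^{t_2}Y(1+g)\,d\tau .$$
Therefore
$$N(t)\le CmY(t)\int_0^te^{-s\kappa(t-\tau)}\big(1+g(\tau)\big)\,d\tau .$$

Since $\kappa\le dL$, we have $\ell\ge c/m$. By (2.9) and Cauchy–Schwarz, $\int_I(1+g)\le C\ell$ whenever $|I|\le\ell$. Also $s\kappa\ge(1/\ell-1)/8$, so
$$e^{-s\kappa(t-\tau)}\le e^{T/8}e^{-(t-\tau)/(8\ell)}.$$
Summing over consecutive intervals of length $\ell$ gives $N(t)\le Cm\ell\,Y(t)$. ∎

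### 3.3. Proof of Proposition 6

**Step 1: the energy estimate.** Fix $t$ and let $E=\{\rho(t)\ge\frac12\}\cup\{\sigma(t)=1\}$. Then $|E|\le3$. By (3.2) and Lemma 8,
$$\int_{E^c}|v|\le2^{-s}N\le Cm2^{-s}Y. \tag{3.4}$$
Hence (2.7) gives $\|v(t)\|_1\le CY(t)$.

By (3.2) and (2.10),
$$(\sigma-\rho)v\le(1-\rho)v_++\frac Cm v_-,$$
where $v_-=\max(-v,0)$. Moreover,
$$1-\rho\le\frac1s\log\rho^{-s}\le\frac1s\Big(\log\Lambda+\frac{\rho^{-s}}\Lambda\Big).$$
Using Lemma 8 again, we get
$$\int(\sigma-\rho)v\le\frac Cm\Big((1+\log\Lambda)\|v\|_1+\frac N\Lambda\Big)\le C\delta Y .$$

On the other hand, (3.3) gives
$$\int(\sigma-\rho)v=\int j\cdot\nabla\hat v\ge c\|\nabla v(t)\|_2^2-CY(t)\int_0^tY .$$
Combine these inequalities, take the supremum over earlier times, and use $1/m\le C\delta$. The result is
$$Y(t)^2\le C\delta Y(t)+CY(t)\int_0^tY.$$
Dividing by $Y(t)$ and applying Gronwall's lemma, we obtain
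$$Y(T)\le C\delta,\qquad\sup_{t\le T}\|j(t)\|_2\le C\delta. \tag{3.5}$$

**Step 2: from the flux to $W_2$.** Let $\Omega=X_t^{-1}(E^c)$. By (3.1), $\hat Q=0$ a.e. on $\Omega\times(0,t)$, and so $\nabla\hat Q=0$ a.e. there. By (3.4) and (3.5),
$$\int_0^t\!\!\int_\Omega\hat P=\int_\Omega\hat v(t)\le Cm2^{-s}.$$
Hölder's inequality and (2.10) give
$$\int_0^t\!\!\int_\Omega\hat P^{1/2}\le\Big(\int_0^t\!\!\int_\Omega\hat P\Big)^{1/3}\Big(\int_0^t\!\!\int\hat P^{1/4}\Big)^{2/3}\le C(m2^{-s})^{1/3}.$$
By the first formula in (3.3), Cauchy–Schwarz and (2.9),
$$\int_\Omega\langle x\rangle|j(t)|\le C\int_0^t\!\!\int_\Omega\hat P^{1/4}\langle x\rangle|\nabla\hat P^{3/4}|\le C(m2^{-s})^{1/6}\le\frac C{m^2}.$$

Outside $\Omega$ we have $J\hat\rho+J\hat\sigma\ge c$. Lemma 5 and (3.5) yield $W_2(J\hat\rho(t),J\hat\sigma(t))\le C\delta$. The $C$-Lipschitz map $X_t$ pushes these two densities to $\rho(t)$ and $\sigma(t)$. Thus $W_2(\rho(t),\sigma(t))\le C\delta$.

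This holds for every subsequential limit $\sigma$, which proves the proposition. ∎

## 4. General drifts

**Proposition 9.** Assume (2.2). For $n\ge m\ge8$,
$$\sup_{t\le T}W_2(\rho_m(t),\rho_n(t))\le C\Big(\frac{\log m}m\Big)^{2/3}.$$

Mollify $\rho_0$ at scale $1/m$, and then dilate it by the factor $m^{3/(dm)}$, preserving mass. This moves it by at most $C(\log m)/m$ in $W_2$. By (2.5), we may therefore assume that
$$\rho_0\le m^{-3/m},\qquad|\Delta\rho_0|\le Cm^2. \tag{4.1}$$

Monotonicity along streamlines is now replaced by a bound on the variation along streamlines.

**Lemma 10.** Under (4.1), for every $n\ge m$, $DP_n$ is a measure on $\mathbb R^d\times(0,T)$ with total variation at most $C$.

*Proof.* Cut off $b$ by a function $\chi(x/R')$ with $R'$ large, extend it periodically, and take $F=\operatorname{div}b$. The bounds on $b$ in (2.2) hold on the fundamental cube, with $CL$ in place of $L$.

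It suffices to prove the estimate for the approximants $\rho$ of exponent $n$, with $P=\rho^n$ and $\eta$ small. By uniform convergence they satisfy $\int\rho\le2$, $P\le C$ and $\int\langle x\rangle^2\rho\le C$. Multiplying the equation by $P$ gives $\iint|\nabla P|^2\le C$.

Let
$$z=D\rho=\Delta P+F\rho,\qquad u=DP=n\rho^{n-1}z,\qquad S=\nabla b+\nabla b^\top-FI.$$
Direct differentiation gives
$$D\Delta P=\Delta u+\operatorname{div}(S\nabla P)+F\Delta P,\qquad DF=\operatorname{div}(Db)+\operatorname{tr}\big((\nabla b)^2\big).$$
Consequently,
$$Dz=\Delta u+\operatorname{div}(S\nabla P)+\rho\operatorname{div}(Db)+2Fz+\big(\operatorname{tr}((\nabla b)^2)-F^2\big)\rho .$$

Put $\mathcal I=\int u_-z_-=\int n\rho^{n-1}z_-^2$. Since $zz_-^2\le0$, we have $D(n\rho^{n-1}z_-^2)\le-2u_-Dz$. Also $|Db|\le C\langle x\rangle$, so $\|\rho\,Db\|_2\le C$. Integration by parts therefore gives
$$\tfrac12\mathcal I'+\|\nabla u_-\|_2^2\le C\Big(\mathcal I+(1+\|\nabla P\|_2)\|\nabla u_-\|_2+\|u_-\nabla\log\rho\|_2+\|u_-\|_1\Big). \tag{4.2}$$

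We estimate the last two terms. On $\{u<0\}$ we have $\Delta P\le C\rho$, and $u_-^2\rho/P=nu_-z_-$. Testing $\Delta\log P=\Delta P/P-|\nabla\log P|^2$ with $u_-^2$ gives
$$\int u_-^2|\nabla\log P|^2\le Cn\mathcal I+2\int u_-\nabla u_-\cdot\nabla\log P .$$
By Young's inequality and $\log P=n\log\rho$,
$$\|u_-\nabla\log\rho\|_2\le C\big(\|\nabla u_-\|_2+\mathcal I^{1/2}\big).$$
Next, apply (2.7) with $E=\{\rho\ge\frac12\}$:
$$\|u_-\|_1\le C\|\nabla u_-\|_2+2\,\mathcal I^{1/2}\Big(\int_{\{\rho<1/2\}}n\rho^{n-1}\Big)^{1/2}\le C\big(\|\nabla u_-\|_2+\mathcal I^{1/2}\big).$$
So (4.2) implies
$$\mathcal I'+\|\nabla u_-\|_2^2\le C\big(1+\mathcal I+\|\nabla P\|_2^2\big).$$

At $t=0$ we have $z\ge n\rho^{n-1}\Delta\rho_0+F\rho$. Since $nm^2m^{-3n/m}\le1$ for $n\ge m$, (4.1) gives $z_-\le C\rho$ and $n\rho^{n-1}\le C$ for small $\eta$. Thus $\mathcal I(0)\le C$.

Gronwall's lemma now gives $\iint u_-\le C$. Finally,
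$$\iint|u|=2\iint u_-+\Big[\int P\Big]_0^T+\iint FP\le C.\qquad∎$$

*Proof of Proposition 9.* Write $\rho=\rho_m$, $P=P_m$, $\sigma=\rho_n$, $Q=P_n$ and
$$\omega=\sup_{t\le T}W_2(\rho(t),\sigma(t))\le C.$$
We may assume $\omega>0$.

**Step 1: the distance controls the pressures.** Let $U=P-Q$, $Z=U-\mathsf MU$ and $f=\rho-\sigma$. By (2.8),
$$Z=-D(K*f)+\mathsf Rf .$$
The kernels of $K*$ and of $\mathsf R$ are $C$-Lipschitz as maps from $y$ to $L^1(dx)$, because $\nabla K$ and $|x|\nabla^2K$ are integrable. Integrating against an optimal coupling gives, at every time,
$$\|K*f\|_1+\|\mathsf Rf\|_1\le C\omega.$$
Moreover $|D\mathsf MU-\mathsf MDU|\le C\,\mathsf M|\nabla U|$. By Lemma 10 and the $L^1$ bound on $\nabla U$, the total variation of $DZ$ is at most $C$.

Divide $[0,T]$ into $q=\lceil\omega^{-1/2}\rceil$ equal intervals $I$, and compare $\hat Z$ with its time average on each. This gives
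$$\iint|\hat Z|\le\frac Cq+\sum_I\Big\|\int_I\hat Z\,dt\Big\|_1\le\frac Cq+Cq\omega\le C\sqrt\omega .$$
Apply the first inequality in (2.7) to $U$, with $E=\{\rho\ge\frac12\}\cup\{\sigma\ge\frac12\}$. We obtain
$$\iint|P-Q|\le C\big(\sqrt\omega+2^{-m}\big). \tag{4.3}$$

**Step 2: the pressures control the distance.** We start as in [DMS], but keep a cancellation between the two diffusion terms.

Let $\gamma=(\mathrm{id},\nabla\varphi)_\#\rho$ be the optimal coupling of $\rho(t)$ and $\sigma(t)$, with $\varphi$ convex and Lipschitz. The distributional Laplacian of $\varphi$ dominates the trace of its Alexandrov Hessian. This Hessian satisfies $\det\nabla^2\varphi=\rho/\sigma(\nabla\varphi)$ $\rho$-a.e. [McC]. Since $d-\operatorname{tr}H\le-\log\det H$ for positive definite $H$,
$$-\int\nabla P\cdot(x-\nabla\varphi)\le\int P\,(d-\operatorname{tr}\nabla^2\varphi)\le\int\rho(x)^{m-1}\log\frac{\sigma(y)}{\rho(x)}\,d\gamma .$$
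The symmetric inequality holds for $Q$. Put $\xi=\rho(x)^{m-1}$ and $\zeta=\sigma(y)^{n-1}$. The formula for the derivative of $W_2^2$ gives
$$\frac12\frac d{dt}W_2^2\le LW_2^2+\int(\xi-\zeta)\Big(\frac{\log\zeta}{n-1}-\frac{\log\xi}{m-1}\Big)d\gamma .$$

Let $h(a)=a\log a-a$. By convexity, $(\xi-\zeta)\log\zeta\le h(\xi)-h(\zeta)$, and likewise with $\xi$ and $\zeta$ exchanged. So the last integral is at most
$$\Big(\frac1{m-1}-\frac1{n-1}\Big)\int\big(\sigma h(\sigma^{n-1})-\rho h(\rho^{m-1})\big)\,dx .$$

We have $\rho h(\rho^{m-1})=h(P)-\frac1mP\log P$ and $|P\log P|\le C\rho$, and similarly for $\sigma$. For $0<a\le C_0$,
$$|h'(a)|=|\log a|\le C\log m+\frac Cm\,a^{-3/4}.$$
Hence
$$|h(P)-h(Q)|\le C\log m\,|P-Q|+\frac Cm\big(P^{1/4}+Q^{1/4}\big).$$
Gronwall's lemma, (2.10) and (4.3) now give
$$\omega^2\le C\,\frac{\log m}m\sqrt\omega+\frac C{m^2}.$$
This proves the proposition. ∎

## 5. Proofs of Theorems 1 and 2

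From now on, $\rho_n$ again denotes the gradient flow of Section 1, for $n\le\infty$.

*Proof of Theorem 1.* Put $b_n=\nabla V+\nabla W*\rho_n$ and $a_n(t)=W_2(\rho_n(t),\rho_\infty(t))$. Then
$$|\nabla b_n|\le C,\qquad|b_n-b_\infty|\le Ca_n .$$

The metric speed of $\rho_\infty$ equals the slope of $\mathcal E_\infty$ for a.e. time. This slope is at most the slope of $\mathcal U$, which is at most
$$\|b_\infty\|_{L^2(\rho_\infty)}\le C\Big(\int\langle x\rangle^2\rho_\infty\Big)^{1/2}.$$
By Gronwall's lemma, the second moment and the speed of $\rho_\infty$ are bounded on $[0,T]$. Hence $|b_\infty|\le C\langle x\rangle$ and $|\partial_tb_\infty|\le C$.

Fix $\varepsilon\in(0,1)$. Extend $b_\infty$ constantly in time outside $[0,T]$, mollify it at scale $\varepsilon$, and add $\varepsilon x$. The resulting drift $b^\varepsilon$ satisfies $|b^\varepsilon-b_\infty|\le C\varepsilon\langle x\rangle$. In case (a), it also satisfies $\operatorname{div}b^\varepsilon\ge\kappa+d\varepsilon>0$.

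By truncating, normalizing, mollifying and dilating $\rho_0$, choose a probability density $\rho_0^\varepsilon\in C_c^\infty$ with $\max\rho_0^\varepsilon<1$ and $W_2(\rho_0^\varepsilon,\rho_0)\le\varepsilon$. Then (2.2) holds with $L$ independent of $\varepsilon$.

Let $\mu_n$ solve (2.1) with exponent $n$, drift $b^\varepsilon$ and datum $\rho_0^\varepsilon$. By (2.5) and Lemma 4,
$$W_2(\rho_n(t),\mu_n(t))\le C\varepsilon+C\int_0^ta_n .$$
The triangle inequality gives
$$a_m(t)\le W_2(\mu_m(t),\mu_n(t))+a_n(t)+C\varepsilon+C\int_0^t(a_m+a_n).$$

Let $n\to\infty$, so that $a_n\to0$ uniformly on $[0,T]$. In case (a), use Proposition 6 and $\delta(m,\kappa+d\varepsilon)\le\delta(m,\kappa)$. In case (b), use Proposition 9. Then let $\varepsilon\to0$ and apply Gronwall's lemma. ∎

*Proof of Theorem 2.* Let $\mathsf S^n_t$ be the gradient flow semigroups, for $n\le\infty$. Under (G) they contract $W_2$ by a factor $e^{-\lambda t}$, with $\lambda>0$ independent of $n$ [AGS], [CMV]. In the first case of (G), $\lambda=\min(\alpha_V,\alpha_V+\alpha_W)$. In the second case, $\lambda=\alpha_W$ and the contraction holds between measures with the same barycentre, which the flows preserve.

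For integers $i\ge0$,
$$W_2(\rho_\infty(i),\rho_\infty(i+1))\le e^{-\lambda i}W_2(\rho_0,\rho_\infty(1)).$$
So the densities $\rho_\infty(i)\in\mathcal K$ have uniformly bounded second moments.

Hypothesis (G) implies the hypothesis of Theorem 1(a) with some $\kappa>0$. Apply that theorem on $[0,1]$ with datum $\rho_\infty(i)$. For $\tau\in[0,1]$,
$$a_m(i+\tau)\le e^{-\lambda\tau}a_m(i)+W_2\big(\mathsf S^m_\tau\rho_\infty(i),\mathsf S^\infty_\tau\rho_\infty(i)\big)\le e^{-\lambda\tau}a_m(i)+\frac Cm ,$$
with $C$ independent of $i$. Iterating gives $\sup_{t\ge0}a_m(t)\le C/m$.

For the $\dot H^{-1}$ bound, approximate $b_m$ and $\rho_0$ by smooth data on any finite time interval, and pass to the limit using (2.5). The first part of Lemma 4 gives $\rho_m\le C_0^{1/m}$, with $C_0$ independent of the interval. Loeper's inequality [Loe],
$$\|\mu-\nu\|_{\dot H^{-1}}\le\max(\|\mu\|_\infty,\|\nu\|_\infty)^{1/2}\,W_2(\mu,\nu),$$
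completes the proof. ∎

The last argument also shows that both rates in Theorem 1 hold in $\dot H^{-1}$.

## 6. Optimality

*Proof of Theorem 3.* The density $\mathbf 1_B$ minimizes $\mathcal E_\infty$, so $\rho_\infty\equiv\mathbf 1_B$. Let $\omega=\sup_{t\le T}W_2(\rho_m(t),\mathbf 1_B)$. Since $\delta(m,d\lambda)\le Cm^{-1/2}$, we may assume $\omega\le m^{-1/2}$.

The second moments of $\rho_m(t)$ and $\mathbf 1_B$ differ by at most $C\omega$. The second moment identity therefore gives
$$2d\int_0^T\!\!\int\rho_m^m=\Big[\int|x|^2\rho_m\Big]_0^T+2\lambda\int_0^T\!\!\int|x|^2\rho_m\le C(\omega+\lambda).$$

Fix $\psi\in C_c^\infty(B)$ with $\psi\ge0$ and $\int\psi=1$. Then $\int\psi\rho_m\ge1-C_1\omega$, where $C_1=\|\nabla\psi\|_\infty$. For large $m$, Jensen's inequality gives
$$\int\psi\rho_m^m\ge(1-C_1\omega)^m\ge e^{-2C_1m\omega}.$$
For $\lambda\le1$ we conclude that
$$e^{-2C_1m\omega}\le C(\omega+\lambda)\le C(\lambda+1/m)^{1/2}.$$
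When $\lambda+1/m$ is small enough, this yields
$$\omega\ge\frac cm\log\frac1{\lambda+1/m}\ge c'\,\delta(m,d\lambda).\qquad∎$$

**Remark.** The paper [DMS] also proves the rate $\sqrt\varepsilon$ for the singular pressure law $p=\varepsilon\rho/(1-\rho)$. For that law the local-in-time rate is sharp. Indeed, $\rho^m$ is replaced by $\varepsilon H(\rho)$, where $H(a)=\frac a{1-a}+\log(1-a)$ is convex and increasing. For $V=W=0$ and small $\omega$, the argument above gives
$$\omega\ge c\,\varepsilon H(1-C_1\omega)\ge c'\varepsilon/\omega,$$
so $\omega\ge\sqrt{c'\varepsilon}$.
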